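\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[The tropical formula for disk potentials]
{A short proof of the tropical formula \\ for almost toric disk potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

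\begin{abstract}
Venugopalan and Woodward expressed counts of holomorphic disks and
spheres in almost toric four-manifolds as sums over tropical graphs.
Their argument degenerates first the manifold and then the matching
conditions. We give a proof that needs only the first degeneration.
The multiplicity of a collision of any valence is the degree of one
explicit map, which a change of variables makes monomial. The
multiplicity at a focus-focus point follows from the vanishing of a
count of spheres through a single point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The correspondence theorems of Mikhalkin \cite{mikhalkin} and
Nishinou-Siebert \cite{ns} turn counts of rational curves in toric
varieties into counts of piecewise linear graphs. Venugopalan-Woodward
\cite[Theorem 1.3]{vw} proved such a theorem for disks bounding a fiber
of an almost toric four-manifold, and also for spheres. For monotone
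tori in del Pezzo surfaces the disk counts had been found by
Pascaleff-Tonkonog \cite{pt} using wall-crossing, and tropical
descriptions in related settings are due to Carl-Pumperla-Siebert
\cite{cps}, Gr\"afnitz \cite{graefnitz} and
Bardwell-Evans--Cheung--Hong--Lin \cite{bchl}. Here we give a shorter
proof of the theorem of \cite{vw}, in the same generality.

Let $\Phi : X \to B$ be a compact almost toric four-manifold \cite{ls},
and let $L = \Phi^{-1}(\lambda)$ be a smooth torus fiber with its
invariant spin structure. Cutting along a polyhedral decomposition
$\cP$ of $B$ produces a broken manifold $\XX$, with a piece $\XX_P$ for
each $P \in \cP$, and a dual complex $B^\vee$. As in \cite{vw}, we keep
the standing assumptions of \cite{book} under which broken disks are
defined, namely rationality and the existence of a cutting datum. We
call $\cP$ \emph{elementary} if the following hold. The point
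$\lambda$, the focus-focus values and the boundary $\partial B$ lie in
different polytopes; no polytope contains two corners of $\partial B$;
and a polytope with focus-focus values is a quadrilateral in which
these values lie on one eigenline of the monodromy, parallel to two of
the sides.

A broken map has a \emph{tropical graph} $\Gamma$. This is a tree, with
a polytope $P(v)$ for each vertex and a non-zero integral direction
$\mu_e$ for each edge, which can be drawn in $B^\vee$ with $v$ in the
cell dual to $P(v)$. It is \emph{rigid} if the drawing is unique. We
call $v$ a \emph{boundary vertex} if $P(v)$ meets $\partial B$, and a
\emph{focus-focus vertex} if $P(v)$ contains a focus-focus value. When
counting spheres through given points, we place the points in pieces of
neither kind, and call the vertices that carry them \emph{marked}.

\begin{definition}\label{def:adm}
A tropical graph is \emph{admissible} if
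\begin{enumerate}
\item the disk vertex and the focus-focus vertices are univalent;
\item each boundary vertex $v$ is univalent, $P(v)$ meets only one
facet of $\partial B$, and the direction of the edge is the primitive
normal to that facet;
\item each marked vertex is bivalent and carries one point.
\end{enumerate}
The remaining vertices are called \emph{toric}, and may have any
valence.
\end{definition}

For disks this is the condition of \cite{vw} that collisions occur at
generic interior points. The constraints on spheres are not spelled out
there; we take them to be any number of points, possibly none.

Let $\cT$ be the set of rigid admissible graphs with the following
properties. The directions balance at toric and marked vertices. Each
focus-focus vertex is labelled by a focus-focus point of its piece, and
its edge points in a shear direction. Each of the subtrees into which
the marked vertices cut $\Gamma$ has exactly one boundary vertex; for a
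disk, this says that the Maslov index is two. We orient the edges of
each subtree towards its boundary vertex. Automorphisms are required to
preserve polytopes, directions and labels.

The \emph{disk potential} $W_{X,L}$ is the signed count of Maslov index
two disks $u$ through a generic point of $L$, weighted by the holonomy
$y^{\partial u}$ and by $q^{A(u)}$, where $A$ is the area. It is
independent of choices if $L$ is monotone. In general, its terms below
any given area are to be computed with sufficiently long necks along
the cuts. The same count for broken disks is written $W_{\XX,L}$.

\begin{theorem}[Venugopalan-Woodward]\label{thm:main}
Let $\cP$ be elementary, and suppose that every broken disk counted by
$W_{\XX,L}$ has an admissible graph. Then
\begin{equation}\label{eq:main}
W_{X,L} = \sum_{\Gamma \in \cT}
\frac{y^{\partial \Gamma} q^{A(\Gamma)}}{\# \Aut(\Gamma)}
\prod_{v} m(v),
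\end{equation}
with $m(v)$ as in Definition \ref{def:mult}. Under the same hypothesis
on broken spheres, the same sum without the holonomy counts rigid
spheres through the given points.
\end{theorem}

Write $\mu \wedge \nu$ for the determinant of two vectors in $\R^2$,
and $|\mu|$ for the lattice length of $\mu \in \Z^2$.

\begin{definition}\label{def:mult}
The multiplicity of a vertex $v$ is as follows.
\begin{enumerate}
\item (Disks, planes and cylinders) If $v$ is the disk vertex, a
boundary vertex, or bivalent, then $m(v) = 1$.
\item (Multiple covers) If $v$ is a focus-focus vertex whose edge has
lattice length $d$, then $m(v) = (-1)^{d-1}/d^2$.
\item (Collisions) Let $v$ be toric, with incoming directions
$\mu_1,\dots,\mu_k$ and $k \ge 2$. Fix a generic $\ell \in \R^k$. A
\emph{perturbation} of $v$ is a balanced trivalent tree in $\R^2$ with
one outgoing ray and $k$ incoming rays, the $i$-th of which has
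direction $\mu_i$ and lies on the line
$\{\xi : \mu_i \wedge \xi = \ell_i\}$. Its weight is the product, over
its vertices, of the absolute value of the determinant of the two
incoming directions. Then $m(v)$ is the sum of the weights of all
perturbations.
\end{enumerate}
\end{definition}

For $k = 2$ the last item is Mikhalkin's multiplicity. For $k \ge 3$
the definition in \cite{vw} takes $\ell_1 \gg \dots \gg \ell_k$. Our
proof shows that every generic $\ell$ gives the same number, and it
allows the direction at the disk vertex to be non-primitive.

\begin{example}
Let $\mu_1 = (1,0)$, $\mu_2 = (1,2)$ and $\mu_3 = (0,1)$. For $\ell$ on
one side of a hyperplane there is a single perturbation, in which the
first two rays meet first, and its weight is $4$. On the other side
there are two, of weights $3$ and $1$.
\end{example}

The proof in \cite{vw} rests on two degeneration theories. The first,
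from the monograph \cite{book}, identifies disks with broken disks. The
hypothesis of Theorem \ref{thm:main} is stated in its terms, and we use
it too; it says nothing about the values of the multiplicities. The
second is the splitting of the diagonal \cite{split}, which deforms the
matching conditions to infinity and introduces split maps and their
cone conditions. It is used in \cite[Section 4.4]{vw} for vertices of
valence at least four. Such vertices appear as soon as two edges from
the same focus-focus point end at one vertex.

We do without the second theory. A rational curve in $(\C^\times)^2$ is
a product of linear factors, so the count at a collision is the degree
of an explicit map. Proposition \ref{prop:toric} computes this degree
for all valences at once, by a change of variables and a triangular
determinant. The same description of curves replaces the classification
of disks by Blaschke products. For multiple covers we count spheres
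through one point, in place of the $d+1$ points and the interpolation
problem of \cite[Section 4.3]{vw}.

Several of the ideas are borrowed. The factorization over vertices is
that of \cite[Section 3.4]{vw} and Parker \cite{parker}. As a statement
about algebraic curves, Proposition \ref{prop:toric} is a form of the
correspondence theorems of \cite{ns} and Gross-Pandharipande-Siebert
\cite{gps}. Our proof of it follows the use of explicit
parametrizations by Speyer \cite{speyer}, A.~Gross \cite{agross} and
Tyomkin \cite{tyomkin}, and the determinant is that of Gathmann-Markwig
\cite{gm}. The multiple cover formula is due to Bryan-Pandharipande
\cite{bp}, and the idea of deducing it from a vanishing count through
an exponential identity is taken from \cite{vw}. All of these steps are
proved below.

\section{Broken and relative maps}

\subsection{The degeneration theorem}

We recall what is needed from \cite{book}. A broken map has a component
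$u_v$ for each vertex, which is a punctured holomorphic sphere or disk
in $\XX_{P(v)}$. At the puncture belonging to an edge $e$, the
component is asymptotic to an orbit of the subgroup
$z \mapsto z^{\mu_e}$. This orbit is its \emph{evaluation}
$\ev_e(u_v)$, and the space of such orbits is a connected complex
curve. The two evaluations at each edge must agree. A broken map also
includes a framing at each edge, for which there are $|\mu_e|$ choices.
A component or subtree with some punctures left unmatched is a
\emph{relative map}.

A \emph{datum} consists of a tame cylindrical almost complex structure
$J$, a $J$-holomorphic divisor $D$ disjoint from $L$, and a
domain-dependent perturbation of $J$, in the manner of Cieliebak-Mohnke
\cite{cm}. The purpose of $D$ is to make domains stable. The $n$ points
where a map meets $D$ are ordered and treated as markings, and the map
is counted with its sign and with weight $1/n!$. The perturbation on a
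component depends only on that component with its special points, and
possibly on the disk component.

\begin{theorem}[{\cite[Chapters 4--9]{book}}]\label{thm:book}
Broken and relative maps of genus zero have the following properties.
\begin{enumerate}
\item {\rm (Transversality)} For a generic datum, or a generic path of
data, the strata of expected dimension at most one are regular. An
ordinary interior node or a tangency with $D$ lowers the expected real
dimension by two, and an additional tropical edge does not change it.
\item {\rm (Compactness)} A sequence of bounded area has a subsequence
converging to a broken map, after translations in the cylindrical
directions. If unbounded translations are needed, they give rise to a
locally free action of $\C^\times$ by translations on the stratum of
the limit.
\item {\rm (Gluing)} Fix a generic datum and an area bound. For
sufficiently long necks, the rigid maps to $X$ correspond bijectively
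to the rigid broken maps, with the same signs and classes. The graphs
of these broken maps are rigid.
\end{enumerate}
\end{theorem}

The monograph is written for disks, and applies its results to spheres
through points in \cite[Section 2.4]{book}. For compactness without a
stabilizing divisor see also \cite{tehrani}. We use in addition two
standard facts about dimension four \cite{hls,ms}. A simple holomorphic
sphere of class $\beta$ satisfies the \emph{adjunction inequality}
\[ \beta^2 - c_1(\beta) + 2 \ge 0, \]
with equality exactly when it is embedded. A real Cauchy-Riemann
operator on a line bundle of degree at least $-1$ over $\P^1$ is
surjective; this is \emph{automatic transversality}.

\subsection{Factorization over the vertices}

Consider a vertex $v$ of a rigid graph, together with the homology
class of its component and a choice of incoming edges. If $v$ is the
disk vertex, assume that it is univalent. Impose the point constraint
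carried by $v$, if there is one, and a generic condition
$\ev_e(u_v) = c_e$ at each incoming edge. When the expected dimension
is then zero, put
\[ N(v) = \Bigl( \prod_{e \text{ incoming}} |\mu_e| \Bigr) \,
\# \{ u_v : \ev_e(u_v) = c_e \text{ for all incoming } e \}, \]
where $\#$ is the signed and weighted count. Thus $N(v)$ counts
components together with framings of their incoming edges.

\begin{lemma}\label{lem:inv}
The number $N(v)$ is finite, and is not changed by
\begin{enumerate}
\item deforming the datum and the points $c_e$;
\item deleting a union $D'$ of components of $D$, provided that in
every limit map the non-constant components whose domains become
unstable are regular, with submersive evaluation at any one special
point.
\end{enumerate}
After a deletion, each map is weighted by the reciprocal of the order
of its automorphism group.
\end{lemma}

\begin{proof}
For (a) we check that the one-dimensional moduli space over a generic
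path is compact; the same argument gives finiteness. A limit with an
interior node or a tangency would lie in a stratum of negative
dimension. Suppose that a limit needs unbounded translations. The $c_e$
stay in a compact set, so at a constrained puncture the translations
are parallel to $\mu_e$ up to a bounded error. The resulting action of
$\C^\times$ therefore preserves the constraints, which is impossible on
a stratum of real dimension at most one. Finally, a boundary node would
separate the limit into two disks, one of them without the puncture.
The piece containing $L$ retracts onto $L$, so this disk would have
area zero and be unstable.

For (b), the markings on $D'$ are not needed for transversality. Indeed
the stable components can be perturbed without them, and in a tree the
matching conditions are transverse once each component has submersive
evaluation at the special point facing a chosen root. So take a generic
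perturbation that keeps $D'$ holomorphic but ignores these markings.
Its finitely many solutions are transverse to $D'$. Pull it back by the
map that forgets the markings, as in \cite[Section 10]{cm} and
\cite{wx}. The solutions are the same maps with the additional markings
ordered, and the change in the weight $1/n!$ cancels the number of
orderings.
\end{proof}

\begin{proposition}\label{prop:product}
Let $\Gamma$ be a rigid graph with homology classes on its vertices,
oriented so that every $N(v)$ is defined and the disk vertex has no
incoming edge. The count of broken maps of this type is
$\prod_v N(v) / \# \Aut(\Gamma)$.
\end{proposition}

\begin{proof}
We build the map one component at a time. Count broken maps together
with an identification of their graph with $\Gamma$, which multiplies
the answer by $\# \Aut(\Gamma)$. The $n$ markings can be distributed
among the vertices in $n!/\prod_v n_v!$ ways. So it suffices to fix one
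distribution and use the weight $\prod_v 1/n_v!$.

List the vertices with the disk first, so that each comes after the
tails of its incoming edges. When we reach $v$, the earlier components
prescribe $\ev_e(u_v)$ for each incoming $e$, and impose nothing else.
These values are regular for a generic datum, by Theorem
\ref{thm:book}(a) applied to the subtree ending at $v$. By Lemma
\ref{lem:inv}(a), the count of choices for $u_v$ and for the framings
of its incoming edges is $N(v)$, whatever the earlier choices were. The
matching conditions have even codimension, so the signs multiply.
\end{proof}

\section{Curves in the toric pieces}

In this section $v$ is a vertex of a graph in $\cT$ that is not a
focus-focus vertex. With its standard complex structure, the piece
$\XX_{P(v)}$ is $\C^\times \times \C$ for a boundary vertex and
$(\C^\times)^2$ otherwise. We first remove the auxiliary choices.

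\begin{lemma}\label{lem:standard}
The number $N(v)$ may be computed with the standard complex structure,
with no divisor and no perturbation.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:inv}(b) for $D' = D$. The
pieces are aspherical, so a non-constant unstable component has one or
two punctures. Their directions are parallel. In $(\C^\times)^2$ this
is the balancing condition. In $\C^\times \times \C$, induction from
the leaves shows that every edge of a limit of planes has winding
number zero in the first factor. So in a smooth toric compactification
the class of the component is a multiple of the class $F$ of a ruling,
with $F^2 = 0$ and $c_1(F) = 2$. For a simple sphere of class $jF$,
adjunction gives $2 - 2j \ge 0$. The component therefore covers an
embedded sphere with trivial normal bundle, and automatic
transversality gives regularity and submersivity for every $J$.

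Now delete $D$, and deform $J$ to the standard structure by Lemma
\ref{lem:inv}(a). The standard structure is regular, since the domains
have genus zero, the logarithmic tangent bundle is a sum of line
bundles of non-negative degree, and the torus acts transitively on each
space of orbits.
\end{proof}

\subsection{Disks, planes and cylinders}

Two holomorphic maps from a punctured sphere to $(\C^\times)^2$ with
the same directions at the punctures differ by a constant factor, since
their ratio extends over the punctures. The same holds for disks with
boundary on the unit torus, by the maximum principle applied to the
coordinates of the ratio and their inverses.

\begin{lemma}\label{lem:one}
If $v$ is the disk vertex, a boundary vertex, or bivalent, then
$N(v) = 1$.
\end{lemma}

\begin{proof}
The only disk or marked cylinder of direction $\mu$ through a point $p$
is $z \mapsto p z^\mu$, with the marked point at $z = 1$. For the disk,
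the linearized operator is $\bar\partial$ on the trivial pair
$(\C^2,\R^2)$. The invariant spin structure orients its kernel as
$T_pL$, so the sign is positive. There is one unmarked cylinder with a
given evaluation; it has $|\mu|$ automorphisms, and its incoming edge
has $|\mu|$ framings. At a boundary vertex the only plane with
evaluation $c$ is $z \mapsto (c,z)$.
\end{proof}

\subsection{Collisions of any valence}

Let $v$ be toric, with incoming directions $\mu_1,\dots,\mu_k$ and
$k \ge 2$. With the outgoing puncture at infinity, its components are
the maps
\[ u(z) = x \prod_{j=1}^k (z - z_j)^{-\mu_j}, \qquad
x \in (\C^\times)^2, \quad z_1,\dots,z_k \text{ distinct}. \]
Modulo affine changes of $z$, they form a smooth variety $M$ of
dimension $k$. Let $\chi_i$ be the character of $(\C^\times)^2$ with
$\chi_i(z^\nu) = z^{\mu_i \wedge \nu}$. The value of $\chi_i \circ u$
at $z_i$ is
\begin{equation}\label{eq:f}
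f_i = \chi_i(x) \prod_{j \ne i} (z_i - z_j)^{-\mu_i \wedge \mu_j}.
\end{equation}
This is the $|\mu_i|$-th power of the evaluation at $z_i$. The powers
account for the framings, so $N(v)$ is the number of points in a
generic fiber of $f = (f_1,\dots,f_k) : M \to (\C^\times)^k$.

\begin{proposition}\label{prop:toric}
For a toric vertex with $k \ge 2$, and for every $\ell$ outside a
finite union of hyperplanes, $N(v) = m(v)$.
\end{proposition}

\begin{proof}
We solve $f = c$ over the complex Novikov field $K$, which is complete
and algebraically closed, and sort the solutions by the way the points
$z_i$ cluster. Take $c_i = a_i q^{\ell_i}$ with $a \in (\C^\times)^k$
generic. Then $c$ lies in the Zariski open set over which $f$ is a
finite unramified cover, possibly empty. So there are $N(v)$ solutions
in $M(K)$.

\emph{Step 1: The linear map of a tree.}
Let $\tau$ be a rooted tree with leaves $1,\dots,k$, in which each
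inner vertex has at least two children. Name each vertex by the set $I$
of leaves below it, write $R$ for the root and $\hat I$ for the parent
of $I$, and put $\mu_I = \sum_{i \in I} \mu_i$. A position
$\xi_R \in \R^2$ and lengths $\delta_I$ for the inner vertices
$I \ne R$ determine positions
\[ \xi_I = \xi_{\hat I} - \delta_I \mu_I. \]
These in turn determine numbers $\ell_i = \mu_i \wedge \xi_I$, where
$I$ is the parent of the leaf $i$. This defines an integral linear map
$A_\tau : (\xi_R,\delta) \mapsto \ell$. We require the given $\ell$ to
avoid the images of those $A_\tau$ that are not surjective. Any tree
for which $\ell$ is in the image is then binary, with $A_\tau$
invertible. The perturbations of $v$ are exactly the trees of this kind
for which the lengths in $A_\tau^{-1}\ell$ are positive.

For binary $\tau$, let $I'$ and $I''$ be the children of $I$, and put
$\ell_I = \sum_{i \in I} \ell_i$. Induction from the leaves gives
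$\ell_I = \mu_I \wedge \xi_{\hat I}$. Hence
\[ \ell_{R'} = \mu_{R'} \wedge \xi_R, \qquad
\ell_{R''} = \mu_{R''} \wedge \xi_R, \qquad
\ell_{I'} = \mu_{I'} \wedge \xi_{\hat I}
- (\mu_{I'} \wedge \mu_{I''})\, \delta_I \]
for inner $I \ne R$. The $k$ left-hand sides are integral coordinates
on the target, since the $\ell_i$ are recovered from them by
subtraction. Ordered from the root, the system is block triangular, so
\begin{equation}\label{eq:det}
|\det A_\tau| = \prod_{I \text{ inner}} |\mu_{I'} \wedge \mu_{I''}|.
\end{equation}

\emph{Step 2: The tree of a solution.}
For a point of $M(K)$, the sets $\{ j : \val(z_j - z_i) \ge \rho \}$,
as $i$ and $\rho$ vary, are nested or disjoint. They are the vertices
of a tree $\tau$ as above. For an inner vertex $I$, let $\rho_I$ be the
least valuation of a difference of two of its points, choose any
$i \in I$, and put
\[ \xi_I = \val(x) - \sum_{j=1}^k
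\min\bigl(\rho_I, \val(z_i - z_j)\bigr)\, \mu_j. \]
In passing from $I$ to $\hat I$ only the terms with $j \in I$ change,
so $\xi_I = \xi_{\hat I} - \delta_I \mu_I$ with
$\delta_I = \rho_I - \rho_{\hat I} > 0$. If $I$ is the parent of $i$,
then \eqref{eq:f} gives $\val(f_i) = \mu_i \wedge \xi_I$. Thus
\begin{equation}\label{eq:val}
\val(f) = A_\tau(\xi_R,\delta),
\end{equation}
and the tree of every solution is a perturbation of $v$.

\emph{Step 3: The solutions with a given tree.}
Fix a perturbation $\tau$. Define recursively $z_I = z_{I'}$, and put
$r_I = z_{I''} - z_{I'}$. Normalize the coordinate $z$ by $z_R = 0$ and
$r_R = 1$, and put $s_I = r_I / r_{\hat I}$ for inner $I \ne R$. Since
$z_i$ is the sum of the $r_I$ with $i \in I''$, the points of $M(K)$
with tree $\tau$ correspond bijectively to the points of
\[ \Omega = \{ (x,s) \in (K^\times)^2 \times (K^\times)^{k-2} :
\val(s_I) > 0 \text{ for all } I \}, \]
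and $\val(x,s) = (\xi_R,\delta)$. For $i \in I'$ and $j \in I''$, the
ratio $(z_j - z_i)/r_I$ is a polynomial in $s$ with constant term one.
So each $f_i$ is, up to sign, a monomial in $(x,s)$ times a power
series $g_i(s)$ with constant term one. By \eqref{eq:val} the matrix of
exponents is $A = A_\tau$. In multiplicative notation,
\[ f = \pm (x,s)^{A} \, g(s) = \pm (\tilde x, \tilde s)^{A},
\qquad \text{where} \quad
(\tilde x,\tilde s) = (x,s) \cdot g(s)^{A^{-1}}, \]
and rational powers are defined by the binomial series. The
substitution $s \mapsto \tilde s$ is tangent to the identity, so it has
a formal inverse. Every power series with complex coefficients
converges on elements of positive valuation. Hence
$(x,s) \mapsto (\tilde x,\tilde s)$ is a bijection of $\Omega$ that
preserves valuations.

The monomial equation $(\tilde x,\tilde s)^A = \pm c$ has $|\det A|$
solutions in $(K^\times)^k$. They all have valuation $A^{-1}\ell$, so
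they all lie in $\Omega$. By \eqref{eq:det} their number is the weight
of $\tau$, and summing over $\tau$ gives $m(v)$.
\end{proof}

\section{Curves near the focus-focus points}

\subsection{Reduction to an exceptional sphere}

Let $P$ contain $r$ focus-focus points. The compactified piece
$\ol X_P$ is an almost toric blow-up of a ruled toric orbifold at $r$
points of a section \cite[Section 5.4]{symington}. Its boundary
consists of two disjoint sections $S^+$, $S^-$ and two fibers $F_0$,
$F_\infty$. The fibers contain all the orbifold points, and their
classes are positive rational multiples of the general fiber $F$. The
$i$-th focus-focus point gives exceptional classes $E_i^+$ and
$E_i^- = F - E_i^+$. They are represented by symplectic spheres meeting
$S^+$ and $S^-$ respectively, once, and missing the rest of the
boundary. For each sign the $E_i^\pm$ are an orthogonal basis of the
orthogonal complement of $F$ and $S^\mp$. They have equal areas,
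because the focus-focus values lie on a line parallel to the two sides.

A single puncture can meet at most one of two disjoint divisors. So the
class $\beta$ of a once-punctured sphere in this piece satisfies
\begin{equation}\label{eq:plane}
\beta \cdot F = 0, \qquad \text{and} \qquad
\beta \cdot S^- = 0 \ \text{ or } \ \beta \cdot S^+ = 0.
\end{equation}

\begin{lemma}\label{lem:exc}
For every tame cylindrical $J$, each class $E_i^\pm$ contains a unique
embedded $J$-holomorphic sphere. Every non-constant stable
$J$-holomorphic map of genus zero to $\ol X_P$ satisfying
\eqref{eq:plane} covers one of these spheres.
\end{lemma}

\begin{proof}
We prove the second claim first, by adjunction. Say
$\beta \cdot S^- = 0$. Every component meets $F$ non-negatively, so all
have $F$-degree zero, and none covers $S^-$. They then meet $S^-$
non-negatively, and so all miss it. In particular they miss $F_0$ and
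$F_\infty$. The simple sphere underlying a component thus has class
$\sum a_i E_i^+$ with $a_i \in \Z$. Positivity of area gives
$\sum a_i > 0$, and adjunction gives $\sum a_i(a_i + 1) \le 2$. So one
$a_i$ equals $1$, the others vanish, and the sphere is embedded. By
positivity of intersections, spheres in the same class $E_i^+$
coincide, and spheres in different ones are disjoint. The second claim
follows.

Each $E_i^\pm$ has a holomorphic representative for some $J$. Such a
sphere is regular by automatic transversality, and it cannot bubble by
what we have just shown. So it persists for all $J$.
\end{proof}

\begin{lemma}\label{lem:local}
There are universal constants $n_d$, with $n_1 = 1$, such that a
univalent focus-focus vertex has $N(v) = n_d$ if its class is
$dE_i^\pm$, and $N(v) = 0$ in all other classes. More generally, let
$E$ be any embedded holomorphic $(-1)$-sphere that meets the boundary
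of a piece once, transversally. Then $n_d$ is the count of
once-punctured spheres of class $dE$ near $E$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:inv}(a) we may take the perturbation to be small.
Gromov compactness and Lemma \ref{lem:exc} then show that there are no
solutions unless the class is $dE$ with $E = E_i^\pm$, and that in this
case they lie in a small neighborhood of $E$. It remains to see that
the count there depends only on $d$.

After a small change of $J$, the divisor $D$ meets this neighborhood in
disks transverse to $E$, away from the boundary. By Lemma
\ref{lem:inv}(b) we may delete all but two of them, since two disks and
a puncture stabilize every cover of $E$. Now $E$ is a sphere with three
distinguished points and a normal bundle of degree $-1$. Any two such
neighborhoods can therefore be identified so that the spheres, the
disks and the cylindrical ends correspond, and the almost complex
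structures agree along $E$. On a smaller neighborhood, interpolate
between the two structures, keeping $E$ and the disks holomorphic.
Since $E^2 < 0$, unperturbed curves of class $dE$ lie in $E$
throughout, so the solutions for small perturbations stay inside the
neighborhood. Lemma \ref{lem:inv}(a) shows that the two counts agree.
For $d = 1$ the only curve is $E$, which is regular.
\end{proof}

\subsection{The multiple cover formula}

\begin{proposition}\label{prop:nd}
For all $d \ge 1$ we have $n_d = (-1)^{d-1}/d^2$.
\end{proposition}

\begin{proof}
We compute a count that vanishes by cutting the manifold once. Fix
$d \ge 2$. Let $Y$ be the blow-up of the Hirzebruch surface
$\mathbb{F}_{d-1}$ at a point of its negative section. Let $E$ be the
exceptional curve, $S$ the strict transform of the section, and
$z_0 = S \cap E$. Then $S^2 = -d$, and the class
\[ \beta = S + dE \]
has $c_1(\beta) = 2$ and $\beta \cdot S = 0$. The pull-back of a
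positive section misses $S \cup E$ and meets every other irreducible
curve positively. Hence \emph{every holomorphic curve of class $\beta$
lies in $S \cup E$}, and the Gromov-Witten count of spheres of class
$\beta$ through one point $p$ is zero.

The surface $Y$ is toric, and we cut it along a circle bundle around
$S$. One compactified piece is $Y$. The other is the completion
$\ol V$ of the total space $V$ of $\cO(-d) \to S$, whose section at
infinity is glued to $S \subset Y$. Put $p$ in $V$, off the zero
section and off the fiber over $z_0$. Both pieces are projective, so
for $D$ we may take a generic very ample curve, straightened far out on
the ends. There are thus generic data arbitrarily close to the standard
complex structure.

Write $\zeta$ for the fiber coordinate on $V$. The curves in $\ol V$ in
the class of the section at infinity are
\begin{equation}\label{eq:system}
a(z)\, \zeta = b, \qquad a \in H^0(S,\cO(d)), \quad b \in \C.
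\end{equation}
If such a curve contains $p$ then $a \ne 0$, and the curve meets
infinity along the divisor of $a$. If this divisor also avoids the
fiber of $p$, then $b \ne 0$. The curve is then the irreducible graph
$\zeta = b/a(z)$, and it is determined by the divisor and by $p$.

Take rigid broken spheres of class $\beta$ through $p$, for a sequence
of data tending to the standard structure. After passing to a
subsequence, their two parts converge to holomorphic cycles
$C \subset Y$ and $Z \subset \ol V$. Collapsing $\ol V$ onto $S$ gives
a cycle of class $\beta$, so $C = jS + dE$, where $j \in \{0,1\}$ and
$Z$ has degree $1 - j$ over $S$. The intersection number of $Z$ with
the zero section is $\beta \cdot S = 0$. As $Z$ contains $p$, it cannot
then be a union of fibers. So $j = 0$ and $Z$ has the form
\eqref{eq:system}. Since $C = dE$, all the punctures converge to $z_0$,
so $Z$ is an irreducible graph.

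For data near the standard structure, a rigid broken sphere therefore
has just one component in $V$. Its graph is a tree, so the other
components are once-punctured spheres near $E$, of degrees
$d_1,\dots,d_h$ with sum $d$. Orient the edges towards the component in
$V$. With its punctures fixed at generic points $z_1,\dots,z_h$, there
is exactly one curve \eqref{eq:system} through $p$, namely the one for
which $a$ has divisor $\sum d_i z_i$. It is regular, because its
vertical logarithmic tangent bundle is trivial. So $N = \prod d_i$ at
this vertex. Theorem \ref{thm:book}(c) and Proposition
\ref{prop:product} now give
\[ 0 = \sum_{h \ge 1} \frac{1}{h!}
\sum_{d_1 + \dots + d_h = d} \ \prod_{i=1}^h d_i n_{d_i}. \]
The right-hand side is the coefficient of $t^d$ in
$\exp\bigl(\sum_j j n_j t^j\bigr)$. This holds for every $d \ge 2$, and
$n_1 = 1$, so the exponential equals $1 + t$. Taking logarithms gives
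$d n_d = (-1)^{d-1}/d$.
\end{proof}

\subsection{The sum over graphs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:book}(c) we may count rigid broken maps. Their
graphs are rigid, and they are admissible by hypothesis. They are
balanced at toric and marked vertices, since the loops around the
punctures of a sphere sum to zero in homology.

Cut such a graph at its marked vertices, so that each becomes a leaf of
two subtrees. With the point constraints imposed, the expected complex
dimension at a vertex is its valence minus one, plus one if it is a
boundary vertex. Each edge imposes one condition. A subtree with $b$
boundary vertices thus has expected dimension $b - 1$. By
transversality none of these numbers is negative, and by rigidity their
sum is zero. So each subtree has exactly one boundary vertex. Orienting
the edges towards it makes the constrained problem at every vertex
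zero-dimensional, and Proposition \ref{prop:product} applies.

By Lemma \ref{lem:local} a type contributes zero unless each
focus-focus vertex has a class $dE_i^\pm$. Such a class is the same as
a choice of focus-focus point and of an edge of lattice length $d$ in a
shear direction. At the other vertices the class is determined by the
directions. The remaining types are therefore the graphs
$\Gamma \in \cT$, and each contributes $\prod_v N(v)/\#\Aut(\Gamma)$.
Finally $N(v) = m(v)$ for every vertex, by Lemma \ref{lem:one} and
Propositions \ref{prop:toric} and \ref{prop:nd}. This proves
\eqref{eq:main} and its analogue for spheres.
\end{proof}

\end{document}
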